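# Hess–Appel'rot systems in all dimensions: classification, integration and entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all heavy tops on $so(n)\times so(n)$ with $\Omega=JM+MJ$ which have invariant relations linear in the momentum, other than those given by linear first integrals. Besides the Hess–Appel'rot systems of Dragović and Gajić, there is one more family in each even dimension. All these systems have a Lax pair on an invariant manifold. We integrate their integrable part for every $n$ and every spectral curve. We then decide, for all values of the parameters, whether the motion on the invariant manifold has zero or positive topological entropy. In particular, for $n\ge5$ every Dragović–Gajić system other than the Lagrange top is chaotic on the manifold where its Lax representation holds.

**Contents**

1. Introduction. Starting from the Hess relation.
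2. Three types of Hess–Appel'rot systems.
3. Description of all systems with linear invariant relations.
4. The integrable part and the reconstruction equation.
5. Algebro-geometric integration.
6. Systems with a linear reconstruction.
7. The decomposition $so(4)=so(3)\oplus so(3)$ and chaotic systems of type A.
8. Chaotic systems of type B. Description of all systems of zero entropy.

References.

## 1. Introduction. Starting from the Hess relation

In 1890 Hess [9] found a heavy top with the following property: if the momentum is orthogonal to the radius vector of the centre of mass at one moment, it stays so, although their scalar product is not a first integral. Appel'rot [1] met the same top while examining the work of Kowalevski. Zhukovskii [21] showed that on the invariant surface the centre of mass moves as a spherical pendulum, and Nekrasov [15] reduced the rest of the problem to a linear differential equation. A modern account is given in [2].

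Dragović and Gajić found a Lax pair for this top in [4]. In [5] they carried the construction over to Ratiu's equations [18]

$$\dot M=[M,\Omega]+[\Gamma,\chi],\qquad \dot\Gamma=[\Gamma,\Omega],\qquad M,\Gamma,\chi\in so(n),\tag{1}$$

with $\Omega=JM+MJ$. For each $n$ they gave a family of systems with invariant relations and a Lax pair. For $n=4$ they solved the equations in theta-functions, up to two coupled first-order equations. For $n=3$ they proved a uniqueness theorem, and they raised the problem of classification in higher dimensions.

Jovanović [11] explained such relations by partial reduction and gave a criterion for their invariance. Dragović, Gajić and Jovanović [6] showed that the reduced systems are integrable in many examples. They also stressed that the reduction gives no information on the reconstruction of the full motion, which they regard as the most challenging part of the dynamics. For recent results on integrable tops on the same phase space, see [7].

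Here we strengthen the results of [5] in three directions.

*Classification.* We determine all pairs $(J,\chi)$, $\chi\neq0$, for which (1) has an invariant relation linear in $M$ that does not consist of first integrals. The systems of [5] do not exhaust the list. In each even dimension there is a further family, in which $\chi$ is a multiple of a complex structure and all eigenvalues of $J$ may be different. Every system in the list has a Lax pair (Theorems 1 and 2).

*Integration.* We solve the integrable part for every $n$ and every initial condition (Theorem 3). The spectral curve may be singular, reducible or non-reduced.

*Reconstruction.* The remaining part reduces to one matrix equation $\dot s=[m(t),s^2]$. For a short explicit list of systems the reconstruction requires only linear equations, and the topological entropy is zero. All other systems have positive entropy (Theorem 4). For example, the two equations left unsolved in [5] have horseshoes, on suitable levels of the integrals, whenever $J_{13}^2\ne J_{24}^2$ and $\chi_{12}^2\ne\chi_{34}^2$. No parameter of the body is assumed to be small.

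Sections 2 and 3 contain the list of systems and the proof of its completeness. In Section 4 the motion is split into two parts, and the first is integrated in Section 5. The second part is studied in Section 6 for the regular systems, and in Sections 7 and 8 for the chaotic ones.

## 2. Three types of Hess–Appel'rot systems

Throughout the paper $n\ge3$, $\chi\neq0$, and $\Omega=JM+MJ$, where $J$ is real symmetric and the operator $M\mapsto\Omega$ is positive definite. We write
$$\langle X,Y\rangle=-\tfrac12\operatorname{tr}XY,\qquad x\wedge y=xy^T-yx^T,\qquad E_{ij}=e_i\wedge e_j .$$
Let $\mathfrak k$ be the centralizer of $\chi$ in $so(n)$, let $K$ be the corresponding compact connected group, and let $\mathfrak d=\mathfrak k^\perp=[\chi,so(n)]$. We call
$$\mathcal H=\{(M,\Gamma):\ M\in\mathfrak d\}$$
the *Hess manifold*.

**Definition 1.** A subspace $\mathfrak h\subset so(n)$ defines a *linear invariant relation* if the set $\{(M,\Gamma):M\perp\mathfrak h\}$ is invariant under (1). The relation is *proper* if some function $\langle\xi,M\rangle$, $\xi\in\mathfrak h$, is not a first integral.

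Since $[M,\Omega]=[M^2,J]$, we have
$$\frac d{dt}\langle\xi,M\rangle=-\frac12\operatorname{tr}\big([J,\xi]M^2\big)+\langle[\chi,\xi],\Gamma\rangle .\tag{2}$$
For $n\ge3$, a symmetric matrix $T$ with $\operatorname{tr}TM^2=0$ for all $M$ is zero, because any two of its eigenvalues sum to zero. So $\langle\xi,M\rangle$ is a first integral exactly when $\xi$ commutes with $\chi$ and $J$.

**Definition 2.** System (1) is a *Hess–Appel'rot system* if, in some orthonormal basis, it has one of the following forms with $S\ne0$.

**Type A.** $\chi=\chi_{12}E_{12}$, or $n=4$ and $\chi=\chi_{12}E_{12}+\chi_{34}E_{34}$ with $\chi_{12}^2\neq\chi_{34}^2$. Further,
$$J=\operatorname{diag}(J_1,J_1,J_3,\dots,J_3)+S,\qquad S=\begin{pmatrix}0&B\\B^T&0\end{pmatrix},$$
where $B$ is a $2\times(n-2)$ matrix. We put $\nu=J_1+J_3$.

**Type B.** $n=2l\ge6$, the matrix $\chi^2$ is scalar, and $J=\frac\nu2\cdot1+S$ with $S\chi=-\chi S$.

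**Type C.** $n=4$, the matrix $\chi^2$ is scalar, and $J=\frac\nu2\cdot1+S$ with $\operatorname{tr}S=0$.

In type A, a rotation from $K=SO(2)\times SO(n-2)$ leaves in $B$ only the entries $J_{13}$ and $J_{24}$ (only $J_{13}$ if $n=3$). These are the systems of [5].

In type B, $\chi$ interchanges the eigenspaces of $S$ with opposite eigenvalues. So there is a basis in which
$$\chi=c\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad S=\begin{pmatrix}D&0\\0&-D\end{pmatrix},\quad D=\operatorname{diag}(d_1,\dots,d_l),\quad d_1\ge\dots\ge d_l\ge0 .\tag{3}$$
Here $K=U(l)$. A quarter turn in the plane $(e_i,e_{l+i})$ preserves $\chi$ and changes the sign of $d_i$.

**Lemma 1.** *For a Hess–Appel'rot system and $M\in\mathfrak d$,*
$$\Omega=\nu M+\omega,\qquad \omega=SM+MS\in\mathfrak k .$$
*In particular, $\nu>0$.*

*Proof.* In type A, $\mathfrak k$ consists of the block-diagonal skew matrices and $\mathfrak d$ of the off-diagonal ones. In type B, the elements of $\mathfrak k$ commute with $\chi$ and those of $\mathfrak d$ anticommute with it. In both cases the statement follows at once.

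In type C, $\chi$ lies in one of the two simple ideals $\mathfrak g_1,\mathfrak g_2$ of $so(4)$, say in $\mathfrak g_1$. Then $\mathfrak d\subset\mathfrak g_1$ and $\mathfrak g_2\subset\mathfrak k$. In an eigenbasis of $S$, the map $M\mapsto SM+MS$ sends $E_{12}\pm E_{34}$ to $(S_{11}+S_{22})(E_{12}\mp E_{34})$, and similarly for the other pairs of indices. Thus it maps $\mathfrak g_1$ to $\mathfrak g_2$.

Finally, $\nu\langle M,M\rangle=\langle M,\Omega\rangle>0$ for nonzero $M\in\mathfrak d$. ∎

**Theorem 1.** *For every Hess–Appel'rot system, $M\in\mathfrak d$ is a proper linear invariant relation. On $\mathcal H$ the equations (1) are equivalent to*
$$\dot L=[L,A],\qquad L(\lambda)=\lambda^2\chi/\nu+\lambda M+\Gamma,\qquad A(\lambda)=\lambda\chi+\Omega .\tag{4}$$

*Proof.* On $\mathcal H$ we have $\dot M=[M,\omega]+[\Gamma,\chi]\in\mathfrak d$, so $\mathcal H$ is invariant. The coefficient of $\lambda^2$ in $[L,A]$ is $[\chi,\Omega]/\nu+[M,\chi]$, which vanishes by Lemma 1. The coefficients of $\lambda$ and $1$ give (1).

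The relation is proper because $J$ does not commute with $\mathfrak k$. Indeed, $[J,E_{12}]\ne0$ in type A and $[J,\chi]\neq0$ in type B. In type C, $\mathfrak g_2$ acts irreducibly on $\mathbb R^4$ and $J$ is not scalar. ∎

**Note.** For type A, Theorem 1 is due to Dragović and Gajić [4, 5]. The mechanism of Lemma 1 is the one used in [11, 6] for general kinetic energies. To our knowledge, it had not been observed that it is realized by operators $JM+MJ$ of type B, or by an arbitrary $J$ in type C.

## 3. Description of all systems with linear invariant relations

**Lemma 2.** *Let $T\ne0$ be a symmetric matrix such that $\operatorname{tr}TM^2=0$ for all $M\in\mathfrak d$. Then one of the following holds:*

a) *$\chi$ is as in type A, and the two diagonal blocks of $T$ are $\tau\cdot 1$ and $-\tau\cdot 1$ for some $\tau$;*

b) *$n\ge6$, $\chi^2$ is scalar, and $T\chi=-\chi T$;*

c) *$n=4$ and $\chi^2$ is scalar.*

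*Proof.* By polarization, $TM+MT\in\mathfrak k$ for all $M\in\mathfrak d$. Choose a basis of $\mathbb C^n$ with $\chi f_a=\kappa_af_a$, and write $Tf_a=\sum_cT_{ca}f_c$. Join two different indices $a,b$ by an edge if $\kappa_a+\kappa_b\ne0$. The bivectors $f_a\wedge f_b$ corresponding to edges span $\mathfrak d^{\mathbb C}$, and the others span $\mathfrak k^{\mathbb C}$.

For $M=f_a\wedge f_b$ we have $TM+MT=Tf_a\wedge f_b+f_a\wedge Tf_b$. Comparing coefficients, we get two rules:

- $T_{ca}=0$ if $a\ne c$ have a common neighbour;
- $T_{aa}+T_{bb}=0$ if $a,b$ are adjacent. In particular, $T_{aa}=0$ if $a$ belongs to a triangle.

Divide the indices into groups according to $|\kappa_a|$. Indices from different groups are adjacent. The group with $\kappa=0$ has no inner edges. The group of a pair of nonzero eigenvalues of multiplicity $r$ consists of two disjoint complete graphs on $r$ vertices.

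Suppose there are at least three groups, or two groups one of which has inner edges. Then any two indices have a common neighbour, and the rules give $T=0$, a contradiction.

If there are two groups without inner edges, then $\chi$ is as in type A, and the rules give a).

If there is one group, then $\chi^2$ is scalar and $n=2r$. For $r=2$ this is c). For $r\geq3$ the rules show that $T$ interchanges the two eigenspaces of $\chi$, which is b). ∎

**Theorem 2.** *System (1) has a proper linear invariant relation if and only if it is a Hess–Appel'rot system of type A, B or C.*

*Proof.* One direction is Theorem 1. Conversely, let $\mathfrak h$ define a proper relation. By (2), $\mathfrak h\subset\mathfrak k$, and
$$\operatorname{tr}\big([J,\xi]M^2\big)=0\quad\text{for }\xi\in\mathfrak h,\ M\in\mathfrak d\oplus W,\qquad W=\mathfrak k\cap\mathfrak h^\perp .$$
Moreover, $T=[J,\xi_0]\ne0$ for some $\xi_0\in\mathfrak h$, so Lemma 2 applies. In case c) the system is of type C, since $J$ is not scalar.

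In case a), call block-diagonal matrices *even* and off-diagonal ones *odd*. In case b), call a matrix even if it commutes with $\chi$, and odd if it anticommutes with $\chi$. Write $J=J_0+S$ with $J_0$ even and $S$ odd.

For $\xi\in\mathfrak h$ the even part of $[J,\xi]$ is $[J_0,\xi]$. It vanishes by Lemma 2; in case a) we have $\tau=0$ because a commutator has zero trace. Thus $\mathfrak h$ commutes with $J_0$, the matrix $T$ is odd, and $S\neq0$. For $w\in W$, the skew matrix $Tw+wT$ is odd and, by polarization, orthogonal to $\mathfrak d$. Hence
$$Tw+wT=0,\qquad w\in W .$$
It remains to show that $J_0$ has the required form.

a) Suppose that a diagonal block of $J_0$, acting on $V=\mathbb R^2$ or $V=\mathbb R^{n-2}$, is not scalar. If $x,y\in V$ are eigenvectors with different eigenvalues, then $w=x\wedge y$ is orthogonal to $\mathfrak h$, so $w\in W$. The matrix $Tw$ takes values in $V^\perp$ and $wT$ takes values in $V$. Hence $Tw=0$, that is, $Tx=Ty=0$. Thus $T$ vanishes on $V$. Being odd and symmetric, it is zero, a contradiction. The system is of type A.

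b) Choose a basis $f_1,\dots,f_l$ of one eigenspace of $\chi$, consisting of eigenvectors of $J_0$, with $f_a^T\bar f_b=\delta_{ab}$. Suppose that $J_0$ is not scalar. Since $l\ge3$, the indices split into two nonempty sets $\mathcal I,\mathcal I'$ with no eigenvalue of $J_0$ in common and with $|\mathcal I|\ge2$.

If $a,b$ lie in different sets, then $f_a\wedge\bar f_b\in W^{\mathbb C}$, so
$$Tf_a\wedge\bar f_b+f_a\wedge T\bar f_b=0 .$$
The two terms lie in different eigenspaces of $\operatorname{ad}_\chi$. Therefore $Tf_a$ is proportional to $\bar f_b$. For $a\in\mathcal I'$ there are at least two choices of $b$, so $Tf_a=0$. For $b\in\mathcal I$ and $a\in\mathcal I'$ we have $Tf_b=t\bar f_a$, where $t=f_a^TTf_b=f_b^TTf_a=0$. Since $T$ is real, $T=0$, a contradiction. The system is of type B. ∎

**Note.** For $n=3$ every inverse inertia operator has the form $JM+MJ$, and Theorem 2 singles out the classical Hess top. So it is a counterpart, in all dimensions, of the uniqueness theorem [5, Theorem 5]. It concerns equations (1), not the abstract class defined by the axioms of [5], and it needs no assumption on Kowalevski exponents.

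## 4. The integrable part and the reconstruction equation

From now on we consider a Hess–Appel'rot system on $\mathcal H$. Let $\mathcal O=\{kSk^{-1}:k\in K\}$. We extend the flow to $\mathcal H\times K$ by $\dot k=k\omega$, and put
$$m=kMk^{-1},\qquad\gamma=k\Gamma k^{-1},\qquad s=kSk^{-1}.$$

**Proposition 1.** *The variables $(m,\gamma)\in\mathcal H$, $s\in\mathcal O$ and $k$ satisfy*
$$\dot m=[\gamma,\chi],\qquad\dot\gamma=\nu[\gamma,m],\tag{5}$$
$$\dot s=[m,s^2],\tag{6}$$
$$\dot k=(sm+ms)k .\tag{7}$$

*Proof.* We have $\dot m=k(\dot M+[\omega,M])k^{-1}$, and similarly for $\gamma$. Since $k$ commutes with $\chi$, Lemma 1 gives (5). The identity $k\omega k^{-1}=sm+ms$ gives (7). Then $\dot s=[sm+ms,s]=[m,s^2]$. ∎

System (5) is the totally symmetric top [18, 7] restricted to $\mathcal H$. The passage to it is a form of the partial reduction of [11, 6]. Equation (7) is linear, so the difficulty lies in (6).

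In type A, let $X$ and $B$ now denote the upper right blocks of $m$ and $s$. Then (6) reads
$$\dot B=XB^TB-BB^TX .\tag{8}$$

By the *entropy* of a flow we mean the supremum of its topological entropies $h$ on compact invariant sets. We use Bowen's inequality [3, Theorem 17]: if a continuous surjection $\pi:Z\to Y$ of compact metric spaces intertwines two flows, then
$$h(Y)\le h(Z)\le h(Y)+\sup_y h\big(\pi^{-1}(y)\big).\tag{9}$$

The last term vanishes if the fibres are finite, or if the flow maps fibres to fibres isometrically. It also vanishes if $Z=Y\times S^1$. Indeed, the preimages of a finite partition of the circle into arcs, under the first $N$ time steps, cut a fibre into only $O(N)$ arcs.

Applying (9) to the map that assigns to a point the characteristic polynomial of $L(\lambda)$, we see that the entropy is the supremum of the entropies on the isospectral sets. These sets are compact, since $\operatorname{tr}L^2$ determines $|\Gamma|^2$ and $|M|^2+2\langle\chi,\Gamma\rangle/\nu$.

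**Lemma 3.** *The flow (1) on $\mathcal H$ and the flow (5), (6) on $\mathcal H\times\mathcal O$ have the same entropy. This remains true if $\Gamma$ and $\gamma$ are restricted to one adjoint orbit.*

*Proof.* Both flows are factors of the flow on $\mathcal H\times K$ under proper maps. On a fibre over $(M,\Gamma)$, the variable $k$ evolves by right translations. On a fibre over $(m,\gamma,s)$ it evolves by left translations, by (7). Both are isometries of a bi-invariant metric, and (9) applies. ∎

## 5. Algebro-geometric integration

System (5) has the Lax pair
$$L=\lambda^2\chi/\nu+\lambda m+\gamma,\qquad A=\lambda\chi+\nu m .$$
Its spectral curve is often very degenerate. We follow the factorization idea of Reyman and Semenov-Tian-Shansky [19], in a form which uses only a scalar Baker–Akhiezer function and no eigenvector bundle. For another treatment of singular spectral curves, see [10].

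Fix the spectral polynomial $p(\lambda,\mu)=\det(\mu-L(\lambda))$, and let $Y_p\subset\mathcal H$ be its isospectral set. Let $p_0$ be the product of the distinct irreducible factors of $p$, taken monic in $\mu$. Denote by $\mu_1,\dots,\mu_r$ its roots and by $\Delta(\lambda)=\prod_{i<j}(\mu_i-\mu_j)^2\not\equiv0$ its discriminant. For real $\lambda$ the matrix $L(\lambda)$ is diagonalizable, so $p_0(\lambda,L(\lambda))=0$ identically.

Let $\mathcal C$ be the smooth compact model of the curve $p_0=0$, possibly disconnected, and let $g$ be the largest genus of its components.

**Lemma 4.** *For every real $t$ there is a holomorphic function $\psi$ on $\mathcal C\setminus\{\lambda=\infty\}$, not identically zero on any component, such that $\psi e^{-t\nu\mu/\lambda}=O(\lambda^g)$ as $\lambda\to\infty$.*

*Proof.* Glue the trivial line bundles over the finite part and over small discs at infinity by the function $e^{-t\nu\mu/\lambda}$. This function has a logarithm, so the bundle has degree zero on each component. After twisting by the polar divisor of $\lambda^g$, its degree on each component is at least $g$. By the Riemann–Roch theorem it has a nonzero section on each component. ∎

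Such functions are expressed in theta-functions by Krichever's formula [12]. For initial data $L_0$ from $Y_p$, put
$$a(\lambda)=\Delta(\lambda)\sum_{j=1}^r\psi(\lambda,\mu_j)\prod_{i\ne j}\frac{L_0-\mu_i}{\mu_j-\mu_i},\qquad b(\lambda)=e^{-t\nu L_0/\lambda}a(\lambda).\tag{10}$$
The matrix $b$ is given by the same sum as $a$, with $\psi e^{-t\nu\mu/\lambda}$ in place of $\psi$. We record three properties.

- Both $a$ and $b$ are polynomials in $L_0$ of degree less than $n$. Their scalar coefficients are functions of $\lambda$ which do not depend on $L_0\in Y_p$.
- The coefficients of $a$ are entire, since $\Delta$ cancels the denominators. Those of $b$ are meromorphic at infinity. Since $\mu_j=O(\lambda^2)$, we have $b=O(\lambda^N)$ with $N=g+2n(n-1)$.
- The function $q=\det a=\det b$ is not identically zero and does not depend on $L_0\in Y_p$. Indeed, the eigenvalues of $a$ are $\Delta\psi(\lambda,\mu_j)$, with multiplicities determined by $p$, and $\operatorname{tr}L_0=0$.

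**Theorem 3.** *For every $L_0$ and every real $t$ there is exactly one matrix polynomial $R(\lambda)$ such that*
$$Ra^{-1}\ \text{is entire},\qquad Rb^{-1}\to1\quad(\lambda\to\infty).\tag{11}$$
*Its degree is at most $N$, and (11) is a finite linear system for its coefficients. The solution of (5) is*
$$L(t)=RL_0R^{-1}.$$

*Proof.* Let $\dot\Phi=-A\Phi$, $\Phi(0)=1$. Then $\Phi$ is entire in $\lambda$, $\det\Phi=1$, and $L(t)=\Phi L_0\Phi^{-1}$. The matrix $\Psi=\Phi e^{t\nu L_0/\lambda}$ satisfies
$$\dot\Psi=(\nu L/\lambda-A)\Psi=(\nu\gamma/\lambda)\Psi .$$
So $\Psi$ is holomorphic at infinity and $\Psi(\infty)=1$.

The matrix $R=\Phi a=\Psi b$ is entire and $O(\lambda^N)$. Hence it is a polynomial of degree at most $N$, and it satisfies (11). Since $a$ commutes with $L_0$, we have $L(t)R=RL_0$. If $R'$ also satisfies (11), then
$$R'R^{-1}=R'a^{-1}\Phi^{-1}=R'b^{-1}\Psi^{-1}$$
is entire and tends to $1$, so $R'=R$.

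Finally, $q=\det R$ is a polynomial. Conditions (11) prescribe finitely many Laurent coefficients of $R\operatorname{adj}(a)/q$ at the zeros of $q$, and of $R\operatorname{adj}(b)/q$ at infinity. ∎

**Corollary 1.** *The flow (5) has zero entropy.*

*Proof.* Let $\varphi_t$ be the flow on $Y_p$. For $x,x'\in Y_p$, the relation $x'=\varphi_t(x)$ holds exactly when there is $R$ of degree at most $N$ satisfying (11) with $L_0=L_x$, and $L_{x'}R=RL_x$.

By the three properties above, these are polynomial equations of degree at most $(n-1)^2+1$ in $x$, $x'$ and the coefficients of $R$. Summing the squares of their moduli, we get one real equation. Its degree and its number of variables are bounded independently of $t$.

Apply the Tarski–Seidenberg theorem, treating as parameters the coefficients of this equation and the centre and radius of a ball $U$. We obtain a constant $C$ such that, for every $t$ and $U$, the condition $\varphi_t(x)\in U$ is decided on $Y_p$ by the signs of at most $C$ polynomials in $x$ of degree at most $C$.

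Cover $Y_p$ by finitely many balls of radius $\delta$, and take $t=0,1,\dots,T$. This gives $O(T)$ polynomials of bounded degree in at most $n(n-1)$ variables. Such a set of polynomials realizes only $O(T^{n(n-1)})$ sign patterns [20, 17]. Points with the same pattern stay $2\delta$-close at all these times. Hence the entropy on $Y_p$ is zero. ∎

**Note.** The vanishing of entropy for analytic Liouville integrable systems is studied in the recent preprint [13]. The argument above does not use it.

## 6. Systems with a linear reconstruction

**Proposition 2.** *Suppose that one of the following holds:*

a) *$n=3$;*

b) *$S^2$ is scalar;*

c) *the system is of type B and $d_2=0$;*

d) *the system is of type C.*

*Then the motion on $\mathcal H$ is obtained from the solution of (5) by solving linear differential equations, and it has zero entropy.*

*Proof.* a) This reduction is Nekrasov's. Put $B=J_{13}(\cos\phi,\sin\phi)^T$ in (8). Then $\dot\phi=J_{13}(X_2\cos\phi-X_1\sin\phi)$. This is a Riccati equation for $e^{i\phi}$, that is, the projectivization of a linear system. The orbit $\mathcal O$ is a circle.

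b) By (6), $s$ is constant, and only (7) remains.

c) With $I=\chi/c$, the points of $\mathcal O$ are
$$s=d_1\big(vv^T-(Iv)(Iv)^T\big),\qquad |v|=1 .$$
Then $s^2=d_1^2\big(vv^T+(Iv)(Iv)^T\big)$. If $\dot v=d_1mv$, then $\frac d{dt}(Iv)=-d_1mIv$, because $m$ anticommutes with $I$. Differentiating $s$, we obtain (6). So (5), (6) is a factor of a linear isometric extension of (5).

d) Write $\Gamma=\Gamma_1+\Gamma_2$ with $\Gamma_j\in\mathfrak g_j$. We have $M,\chi\in\mathfrak g_1$ and $\omega\in\mathfrak g_2$. So $(M,\Gamma_1)$ satisfies (5), and the equation $\dot\Gamma_2=[\Gamma_2,SM+MS]$ is linear and isometric.

In all four cases the entropy vanishes by Corollary 1, inequality (9) and Lemma 3. ∎

## 7. The decomposition $so(4)=so(3)\oplus so(3)$ and chaotic systems of type A

We use Melnikov's method [14] in the following form. Consider a smooth system on the product of a surface and a circle,
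$$\dot x=f(x)+\varepsilon g(x,\theta)+O(\varepsilon^2),\qquad\dot\theta=\sigma+\rho(x)+O(\varepsilon).\tag{12}$$
Suppose that $f$ has a first integral $F$ and a closed chain of orbits connecting hyperbolic saddles. A single homoclinic orbit is allowed. Suppose also that $dF\ne0$ along these orbits. To each of them, $x_0(t)$, assign the function
$$\mathcal M(\theta_0)=\int_{-\infty}^\infty dF(g)\Big(x_0(t),\ \theta_0+\sigma t+\int_0^t\rho(x_0(\tau))\,d\tau\Big)\,dt .$$

**Lemma 5.** a) *If $\sigma+\rho>0$ on the closure of the chain and each $\mathcal M$ has a simple zero, then (12) has positive entropy for all small $\varepsilon\neq0$.*

b) *Suppose that $f,g,\rho$ do not depend on $\sigma$ and that $dF(g)=\operatorname{Re}\big(w(x)e^{i\theta}\big)$, where $w$ does not vanish identically on any orbit of the chain. Then the hypotheses of a) hold for some $\sigma$.*

*Proof.* a) Take $\theta$ as the time. We get a periodic perturbation of the field $f/(\sigma+\rho)$. Its first-order term is $g/(\sigma+\rho)$ plus a multiple of $f$. The covector $dF$ is the bounded solution of the adjoint variational equation, and $dF(f)=0$. So $\mathcal M$ is the Melnikov function.

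A simple zero of it gives a transversal intersection of the perturbed separatrices [14, 16]. By the $\lambda$-lemma, a closed chain of such intersections gives a transversal homoclinic point. By the Smale–Birkhoff theorem there is a horseshoe [8, Chapter 5].

b) We have $\mathcal M=\operatorname{Re}\big(e^{i\theta_0}\hat w(\sigma)\big)$, where $\hat w$ is the Fourier transform of $w(x_0(t))\exp\big(i\int_0^t\rho\big)$. This function is nonzero. It decays exponentially, since $dF=0$ at a hyperbolic saddle. Hence $\hat w$ is analytic and has isolated zeros. Take $\sigma$ large and different from these zeros for all orbits of the chain. ∎

Now consider type A with $n\ge4$. System (5) has solutions with $m\in so(4)$ and $\gamma=\gamma'+\gamma''$, where $\gamma'\in so(4)$ and $\gamma''\in so(n-4)$ is constant. The two ideals of $so(4)$ have the bases
$$I_1=E_{34}-E_{12},\qquad P_1=E_{13}+E_{24},\qquad Q_1=E_{23}-E_{14},$$
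$$I_2=-E_{34}-E_{12},\qquad P_2=E_{13}-E_{24},\qquad Q_2=E_{23}+E_{14},$$
with $[I_j,P_j]=2Q_j$ and cyclically. We have $\chi=\chi_1I_1+\chi_2I_2$ with $\chi_1\chi_2\ne0$. Put
$$m=\sum_j(\operatorname{Re}x_j\,P_j+\operatorname{Im}x_j\,Q_j),\qquad \gamma'=\sum_j(\operatorname{Re}y_j\,P_j+\operatorname{Im}y_j\,Q_j+z_jI_j).$$
Then (5) splits into two spherical pendulums,
$$\dot x_j=-2i\chi_jy_j,\qquad\dot y_j=2i\nu z_jx_j,\qquad\dot z_j=2\nu\operatorname{Im}(\bar y_jx_j).$$

We need two kinds of their solutions. The *planar* ones have $x_j$ real and
$$y_j=i\gamma_j\sin\vartheta_j,\quad z_j=\gamma_j\cos\vartheta_j,\qquad \dot\vartheta_j=2\nu x_j,\quad\dot x_j=2\chi_j\gamma_j\sin\vartheta_j ,\tag{13}$$
with real constants $\gamma_j$. The *conical* ones are
$$x_j=x_j(0)e^{-i\sigma_jt},\qquad y_j=\frac{\sigma_jx_j}{2\chi_j},\qquad z_j=-\frac{\sigma_j^2}{4\nu\chi_j},\tag{14}$$
with arbitrary $x_j(0)\in\mathbb C$ and $\sigma_j\in\mathbb R$.

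Identify $\mathbb R^2$ with $\mathbb C$. Then $X=(X_0,0)$, where $X_0\zeta=x_1\zeta+x_2\bar\zeta$. For any real $2\times2$ matrix $B_0$, written as $B_0\zeta=b_1\zeta+b_2\bar\zeta$, we have $B_0^T\zeta=\bar b_1\zeta+b_2\bar\zeta$ and
$$B_0^TB_0\zeta=(|b_1|^2+|b_2|^2)\zeta+2\bar b_1b_2\bar\zeta,\qquad B_0B_0^T\zeta=(|b_1|^2+|b_2|^2)\zeta+2b_1b_2\bar\zeta .\tag{15}$$

**Proposition 3.** *A system of type A with $n\ge4$ and $J_{13}^2\ne J_{24}^2$ has positive entropy on $\mathcal H$. This remains true if $\Gamma$ is restricted to any nonzero adjoint orbit.*

*Proof.* The given orbit contains an element $\gamma_1I_1+\gamma_2I_2+\gamma''$ with $(\gamma_1,\gamma_2)\ne(0,0)$. System (5), (6) has the scaling symmetry
$$(m,\gamma,s)(t)\mapsto(a\,m(at),\,a^2\gamma(at),\,s(at)).$$
So it suffices to find positive entropy with $\varepsilon\gamma$ in place of $\gamma$, for some $\varepsilon>0$.

Take planar solutions and $B=(B_0,0)$, with $b_j=r_je^{i\phi_j}$ and $r_{1,2}=\frac12|J_{13}\pm J_{24}|>0$. All such $B$ belong to $\mathcal O$. By (15), equation (8) becomes $\dot b_1=4i\operatorname{Im}(x_2\bar b_2)b_1$, $\dot b_2=4i\operatorname{Im}(x_1\bar b_1)b_2$, that is,
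$$\dot\phi_1=-4r_2x_2\sin\phi_2,\qquad\dot\phi_2=-4r_1x_1\sin\phi_1 .\tag{16}$$
Up to notation, these are the two equations of [5, Section 5] at zero values of the area integrals.

Let $p_1,p_2$ be positive integers and put $\theta=2\nu t$. At $\varepsilon=0$ the period of rotation of the pendulum (13) has a nonzero derivative with respect to its energy. So for small $\varepsilon$ it has a rotating solution of period $\pi/(\nu p_j)$, smooth in $\varepsilon$. For this solution
$$x_j=p_j\big(1+\varepsilon c_j\cos(p_j\theta+\delta_j)\big)+O(\varepsilon^2),\qquad c_j=-\frac{\chi_j\gamma_j}{\nu p_j^2},$$
where the phases $\delta_j$ are arbitrary. Thus (16) has the form (12) with $\sigma=2\nu$ and $\rho=0$.

Put $\kappa_j=4r_jp_j$ and assume $\kappa_1>\kappa_2$. For $\varepsilon=0$, system (16) has the integral
$$F=u_1-u_2,\qquad u_j=\kappa_j(1-\cos\phi_j).$$
The origin of the torus is a saddle, with the homoclinic orbit
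$$\sqrt{\kappa_1}\sin\frac{\phi_1}2=\sqrt{\kappa_2}\sin\frac{\phi_2}2,\qquad0<\phi_1<\pi,\quad0<\phi_2<2\pi .$$
On it $dF\ne0$, and $u=u_1=u_2$ satisfies $\dot u^2=u^2(2\kappa_1-u)(2\kappa_2-u)$. Hence
$$u(t)=\frac{4\kappa_1\kappa_2}{\kappa_1+\kappa_2+(\kappa_1-\kappa_2)\cosh(2\sqrt{\kappa_1\kappa_2}\,t)} .$$

Along this orbit $dF(g)=\dot u\,\big(c_2\cos(p_2\theta+\delta_2)-c_1\cos(p_1\theta+\delta_1)\big)$. Therefore
$$\mathcal M(\theta_0)=\sum_{j=1}^2(-1)^jc_j\operatorname{Re}\big(A_je^{i(p_j\theta_0+\delta_j)}\big),\qquad A_j=-2i\nu p_j\int_{-\infty}^\infty u\,e^{2i\nu p_jt}dt .$$
We use the classical integral
$$\int_{-\infty}^\infty\frac{e^{i\eta\tau}d\tau}{\cosh\tau+\cosh\beta}=\frac{2\pi\sin\beta\eta}{\sinh\beta\,\sinh\pi\eta}.$$
It shows that $A_j\ne0$ if and only if $\sin\beta\eta_j\ne0$, where
$$\cosh\beta=\frac{\kappa_1+\kappa_2}{\kappa_1-\kappa_2},\qquad\eta_j=\frac{\nu p_j}{\sqrt{\kappa_1\kappa_2}} .$$

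Each $\beta\eta_j$ is an analytic function of the ratio $p_1/p_2\in(r_2/r_1,\infty)$. It is not constant, since it tends to infinity at the left end. So there is a rational ratio for which $A_1A_2\ne0$. Now choose the phases so that
$$\mathcal M(\theta_0)=|c_1A_1|\sin p_1\theta_0+|c_2A_2|\sin p_2\theta_0 .$$
Since $(c_1,c_2)\neq(0,0)$, this function has a simple zero at $\theta_0=0$. Lemmas 5 a) and 3 finish the proof. ∎

If $J_{13}^2=J_{24}^2$, the four-dimensional subsystem has zero entropy by Proposition 2 b). One more dimension changes this.

**Proposition 4.** *A system of type A with $n\ge5$ and $J_{13}^2=J_{24}^2$ has positive entropy on $\mathcal H$.*

*Proof.* Put $b=|J_{13}|>0$. Since $n-2\ge3$, the orbit $\mathcal O$ consists of all $B$ with $BB^T=b^2\cdot 1$. For $(\alpha,\beta)$ on the unit sphere $S^3\subset\mathbb C^2$ put
$$B=b\,(B_0,v,0),\qquad B_0\zeta=\alpha^2\zeta+\beta^2\bar\zeta,\qquad v=2i\alpha\beta ,$$
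where $v\in\mathbb C=\mathbb R^2$ is the third column. Since $vv^T\zeta=2|\alpha\beta|^2\zeta-2\alpha^2\beta^2\bar\zeta$, formula (15) gives $BB^T=b^2\cdot1$.

Equation (8) becomes $\dot B_0=bX_0(B_0^TB_0-1)$, $\dot v=bX_0B_0^Tv$. Here
$$(B_0^TB_0-1)\zeta=-2|\alpha\beta|^2\zeta+2\bar\alpha^2\beta^2\bar\zeta,\qquad B_0^Tv=2i(|\alpha|^2-|\beta|^2)\bar\alpha\beta .$$
So both equations follow from the system
$$\dot\alpha=b\,(x_2\alpha\bar\beta^2-x_1\bar\alpha|\beta|^2),\qquad\dot\beta=b\,(x_1\beta\bar\alpha^2-x_2\bar\beta|\alpha|^2),$$
which preserves $S^3$.

Take the conical solutions (14) with $bx_1=e^{-2i\psi_1}$ and $bx_2=\varepsilon e^{-2i\psi_2}$, where $\dot\psi_1=1/2$ and $\dot\psi_2=\sigma/2$. Substituting $e^{-i\psi_1}\alpha$ and $e^{-i\psi_2}\beta$ for $\alpha$ and $\beta$, we get the autonomous system
$$\dot\alpha=\frac i2\alpha-\bar\alpha|\beta|^2+\varepsilon\alpha\bar\beta^2,\qquad\dot\beta=\frac{i\sigma}2\beta+\beta\bar\alpha^2-\varepsilon\bar\beta|\alpha|^2 .\tag{17}$$
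For $\varepsilon\ne0$, the product of (17) and the linear flow of $(\psi_1,\psi_2)$ is mapped with finite fibres onto an invariant set of (5), (6). It therefore suffices to show that (17) has positive entropy.

In the region $\beta\ne0$ put $r=|\alpha|^2$ and $\beta^2=(1-r)e^{i\theta}$. Up to a double covering, (17) becomes
$$\dot\alpha=\frac i2\alpha-(1-r)\bar\alpha+\varepsilon(1-r)e^{-i\theta}\alpha,\qquad\dot\theta=\sigma-2\operatorname{Im}\alpha^2+2\varepsilon r\sin\theta ,$$
which has the form (12).

Let $\varepsilon=0$. The point $\alpha=0$ is a saddle with eigenvalues $\pm\sqrt3/2$. Put $\alpha^2=re^{i\phi}$ and
$$F=2\operatorname{Im}\alpha^2-\log(1-|\alpha|^2)=2r\sin\phi-\log(1-r).$$
Then $\dot r=-(1-r)F_\phi$ and $\dot\phi=(1-r)F_r$, so $F$ is a first integral.

For $r>0$, the level $F=0$ is given by $-2\sin\phi=-r^{-1}\log(1-r)$. The right side increases from $1$ to $\infty$ on $(0,1)$. So this equation defines $r$ as a function of $\phi\in(7\pi/6,11\pi/6)$, and $r\to0$ at both ends. On this arc
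$$F_r=\frac1{1-r}+\frac{\log(1-r)}r>0 .$$
Hence each of its two lifts to the $\alpha$-plane is a homoclinic orbit on which $dF\ne0$. Finally,
$$dF(g)=2(1-r)\,(rF_r\cos\theta-F_\phi\sin\theta),$$
and the coefficient of $\cos\theta$ is positive on this orbit. Lemmas 5 b) and 3 finish the proof. ∎

## 8. Chaotic systems of type B. Description of all systems of zero entropy

**Proposition 5.** *A system of type B with $d_1>d_l$ and $d_2>0$ has positive entropy on $\mathcal H$.*

*Proof.* The span of $e_i,e_{l+i}$ for $i=1,2,l$ is invariant under $J$ and $\chi$, so it carries a subsystem of (1). After changing the sign of $d_2$, we may assume that $n=6$ and $D=\operatorname{diag}(d_1,-d_2,d_l)$ in (3). These three entries are different.

For $z\in\mathbb R^3$ let $\hat z$ be the matrix of the map $v\mapsto z\times v$. Put $w=(\operatorname{tr}D-D)z$, so that $D\hat z+\hat zD=\hat w$. The matrices
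$$M=\begin{pmatrix}\hat z&0\\0&-\hat z\end{pmatrix}\in\mathfrak d,\qquad\Gamma=\begin{pmatrix}0&G\\-G^T&0\end{pmatrix}$$
satisfy (1) if
$$\dot{\hat z}=[\hat z,\hat w]+c\,(G^T-G),\qquad\dot G=G(\hat w-\nu\hat z)-(\hat w+\nu\hat z)G .$$

Take $G=-(2c\nu)^{-1}(a+\nu z)(a-\nu z)^T$ with $a\in\mathbb R^3$. Then $c\,(G^T-G)=\widehat{a\times z}$. Both equations follow from
$$\dot z=z\times w+a\times z,\qquad\dot a=a\times w,\tag{18}$$
because (18) implies $\frac d{dt}(a\pm\nu z)=(a\pm\nu z)\times(w\pm\nu z)$.

System (18) preserves $|z|$, $|a|$ and $a\cdot z$. Consider its invariant set $a=\sigma z+\varepsilon\eta$, where $z,\eta$ are orthonormal and $\varepsilon\neq0$. It is embedded in $\mathcal H$, since $M$ determines $z$ and $G^T-G$ determines $\eta\times z$. On this set
$$\dot z=z\times w+\varepsilon\,\eta\times z,\qquad\dot\eta=\eta\times w+\sigma\,z\times\eta .$$

For $\varepsilon=0$ the first equation is an Euler top on the unit sphere with three different coefficients. It has the integral $F=\frac12z\cdot w$ and two saddles joined by a closed chain of two separatrices, along which $dF\neq0$.

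Remove from the sphere a point outside this chain, and choose a unit tangent field $e(z)$ on the rest. Put $\eta=\cos\theta\,e+\sin\theta\,z\times e$. Then
$$\dot\theta=\sigma-w\cdot z-\dot e\cdot(z\times e)=\sigma+\rho(z)+O(\varepsilon),$$
where $\rho$ does not depend on $\sigma$. So the system has the form (12), with
$$dF(g)=w\cdot(\eta\times z)=\eta\cdot(z\times w).$$
This is a first harmonic in $\theta$ of amplitude $|z\times w|$, which is nonzero on the separatrices. Lemma 5 b) applies. ∎

In type A with $n=4$, the matrix $S^2$ is scalar exactly when $J_{13}^2=J_{24}^2$. In type B it is scalar exactly when $d_1=d_l$. So Propositions 2–5 cover all the systems of Theorem 2, and we obtain the following result.

**Theorem 4.** *Suppose that system (1) has a proper linear invariant relation. Then it is of type A, B or C, and it has the Lax representation (4) on the Hess manifold $\mathcal H$. Its entropy on $\mathcal H$ is as follows.*

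| System | Zero entropy | Positive entropy |
|---|---|---|
| Type A, $n=3$ | always | never |
| Type A, $n=4$ | $J_{13}^2=J_{24}^2$ | $J_{13}^2\ne J_{24}^2$ |
| Type A, $n\ge5$ | never | always |
| Type B | $d_1=d_l$ or $d_2=0$ | $d_1>d_l$ and $d_2>0$ |
| Type C | always | never |

*In the cases of zero entropy, every motion on $\mathcal H$ is found from Theorem 3 and linear differential equations. In the other cases the entropy is positive on a single isospectral set of (4).*

**Note.** 1) The four-dimensional systems of [5] with $\chi_{12}=\pm\chi_{34}$ belong to type C. For them $\mathcal H$ is smaller than the manifold $M_{12}=M_{34}=0$ of [5], and Theorem 4 refers to $\mathcal H$ only.

2) Positive entropy on every nonzero orbit of $\Gamma$ is asserted only in Proposition 3. In Propositions 4 and 5 the orbit is chosen in the proof.

## References

1. Appel'rot, G.G.: The problem of motion of a rigid body about a fixed point. Uchenye Zap. Mosk. Univ. Otdel. Fiz. Mat. Nauk, No. 11, 1–112 (1894)
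2. Bizyaev, I.A., Borisov, A.V., Mamaev, I.S.: The Hess–Appelrot system and its nonholonomic analogs. Proc. Steklov Inst. Math. **294** (2016); arXiv:1607.07977
3. Bowen, R.: Entropy for group endomorphisms and homogeneous spaces. Trans. Amer. Math. Soc. **153**, 401–414 (1971)
4. Dragović, V., Gajić, B.: An L-A pair for the Hess–Apel'rot system and a new integrable case for the Euler–Poisson equations on $so(4)\times so(4)$. Proc. Roy. Soc. Edinburgh A **131**, 845–855 (2001)
5. Dragović, V., Gajić, B.: Systems of Hess–Appel'rot type. Comm. Math. Phys. **265**, 397–435 (2006)
6. Dragović, V., Gajić, B., Jovanović, B.: Systems of Hess–Appel'rot type and Zhukovskii property. Int. J. Geom. Methods Mod. Phys. **6** (2009); arXiv:0912.1875
7. Dragović, V., Gajić, B., Jovanović, B.: Heavy rigid body with a gyroscope in $\mathbb R^n$. arXiv:2601.03965 (2026)
8. Guckenheimer, J., Holmes, P.: *Nonlinear oscillations, dynamical systems, and bifurcations of vector fields*. New York: Springer-Verlag, 1983
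9. Hess, W.: Ueber die Euler'schen Bewegungsgleichungen und über eine neue particuläre Lösung des Problems der Bewegung eines starren Körpers um einen festen Punkt. Math. Ann. **37** (1890)
10. Izosimov, A.: Singularities of integrable systems and algebraic curves. arXiv:1509.08996
11. Jovanović, B.: Partial reductions of Hamiltonian flows and Hess–Appel'rot systems on $SO(n)$. Nonlinearity **20** (2007); arXiv:math-ph/0611062
12. Krichever, I.M.: Methods of algebraic geometry in the theory of non-linear equations. Russian Math. Surveys **32**(6), 185–213 (1977)
13. Liu, F., Liu, X., Zhang, X.: Analytic Liouville integrable geodesic flow has zero entropy. arXiv:2610.16640 (2026)
14. Melnikov, V.K.: On the stability of the center for time-periodic perturbations. Trans. Moscow Math. Soc. **12** (1963)
15. Nekrasov, P.A.: Analytic investigation of a certain case of motion of a heavy rigid body about a fixed point. Mat. Sbornik **18**, 161–274 (1895)
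16. Palmer, K.J.: Exponential dichotomies and transversal homoclinic points. J. Differential Equations **55**, 225–256 (1984)
17. Pollack, R., Roy, M.-F.: On the number of cells defined by a set of polynomials. C. R. Acad. Sci. Paris **316**, 573–577 (1993)
18. Ratiu, T.: Euler–Poisson equations on Lie algebras and the $N$-dimensional heavy rigid body. Amer. J. Math. **104**, 409–448 (1982)
19. Reyman, A.G., Semenov-Tian-Shansky, M.A.: Reduction of Hamiltonian systems, affine Lie algebras and Lax equations II. Invent. Math. **63**, 423–432 (1981)
20. Warren, H.E.: Lower bounds for approximation by nonlinear manifolds. Trans. Amer. Math. Soc. **133**, 167–178 (1968)
21. Zhukovskii, N.E.: Geometrische Interpretation des Hess'schen Falles der Bewegung eines schweren starren Körpers um einen festen Punkt. Jber. Deutsch. Math.-Verein. **3**, 62–70 (1894)
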